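# Whitney algebras without Gamas's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gamas's theorem says that the Specht module of shape $\lambda$ occurs in the module generated by a decomposable tensor exactly when the factors can be partitioned into independent sets of the column sizes of $\lambda$. Both sides of this equivalence make sense for an arbitrary matroid, once the tensor is replaced by the Whitney algebra of Crapo, Rota and Schmitt, or by Berget's Whitney module. We show that the equivalence then fails, already for two columns.

There is a matroid of rank $60$, the disjoint union of two bases, whose Whitney module contains no two-column Specht module. There is another such matroid in whose bracket ring every product of two complementary brackets vanishes over $\mathbb Z$. For individual two-column tableaux we find the exact threshold: independent columns force nonvanishing over $\mathbb Q$ when the shorter column has length at most three, but not when it has length four.

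The main tool is an independent transversal theorem of Aharoni and Berger.

**Contents**

1. Introduction, and statement of results
2. Some background on Whitney algebras and matroids
3. Individual tableaux
4. Stable bases
5. Removing all two-column tableaux

## 1. Introduction, and statement of results

### 1.1. Three algebraic models of a matroid

Given a matroid $M$ on a finite set $E$, one can treat the elements of $E$ as unknown vectors and impose only the relations which say that dependent sets have zero wedge product. This has been done in three ways:

- the **bracket ring** $R(M)$ of White [W] is the Plücker ring over $\mathbb Z$, modulo the Plücker coordinates $p_X$ of the nonbases;
- the **Whitney algebra** $W(M)$ of Crapo, Rota and Schmitt [CS] is a quotient of the tensor powers of the exterior algebra on $E$;
- the **Whitney module** of Berget [B] is a quotient of the tensor algebra. Its multilinear part is
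$$U(M)=\mathbb C\mathfrak S_E\Big/\sum_{C\text{ dependent}}\mathbb C\mathfrak S_E\, a_C ,$$
where $a_C$ is the antisymmetrizer of $C$.

The identities of linear algebra survive in these models. For example, Crapo and Schmitt derive in $W(M)$ the exchange relations that, for actual vectors, prove the multiple exchange property of Greene [Gr]. An identity of this kind says something about $M$ only if its terms are not all zero. So one wants to know which *nonvanishing* statements survive.

Not all of them can. A matroid is representable over some field exactly when no product of basis brackets vanishes [W]. These products have arbitrarily many factors, though, and use each letter many times. The multilinear part, where each letter is used once, looks better behaved. Berget showed that for every matroid the multiplicities of hook shapes in $U(M)$ are given by no-broken-circuit sets, and he found tableau bases in the case of freedom matroids [B].

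The basic multilinear nonvanishing statement is Gamas's theorem [Ga], which Dias da Silva [D] recast in terms of the rank partition of a matroid. For $M$ representable over $\mathbb C$, it gives:

> $(\ast)$ The Specht module $S^\lambda$ occurs in $U(M)$ if and only if $E$ has a partition into independent sets whose sizes are the column lengths of $\lambda$.

The "only if" direction holds for every matroid, because $S^\lambda$ is spanned by column-antisymmetrized vectors. We have not found the converse decided in the literature for general matroids. It is trivial for one column, and our main result is that it is false for two.

**Theorem** (Theorem 5.3, Corollaries 5.4 and 5.5).

1. *There is a matroid $M$ of rank $60$ whose ground set is the disjoint union of two bases, such that $S^{(2^{60})}$ does not occur in $U(M)$.*
2. *There is a matroid $M$ whose ground set $E$ is the disjoint union of two bases, such that every two-column tableau using each letter once is zero in $W(M)$. In its bracket ring, $p_X\,p_{E\setminus X}=0$ for every $X$ with $|X|=|E|/2$.*

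### 1.2. Tableaux, one at a time

A finer question is whether a *given* tableau $e_A\otimes e_B$ with independent columns $A$ and $B$ is nonzero. Here counterexamples are much easier to come by, and one can say exactly where they begin.

**Theorem** (Propositions 3.1 and 3.3). *Let $E=A\sqcup B$ with $A$ and $B$ independent, and $|B|\le |A|$.*

1. *If $|B|\le 3$, then $e_A\otimes e_B$ is nonzero in $W(M)\otimes\mathbb Q$.*
2. *For every $m\ge1$ there is an example in which $e_A\otimes e_B$ has additive order exactly $m$. One can take $|A|=|B|=4$ for $m=2$, and $|A|=|B|=5$ for $m=1$.*

The examples in (2) come from spikes, a standard source of matroids representable only in prescribed characteristics (see [O]). We claim no novelty for those matroids, only for the computation.

### 1.3. The main tools

To make all tableaux vanish at once, we begin with a truncated direct sum of many triangles. A basis of it with a complementary basis meets half of the triangles in a single point. If there are $n$ such triangles, these points can be chosen in $3^n$ ways, but the resulting tableaux span a space of dimension at most $2^n$. So it suffices to declare an exponentially small proportion of the choices dependent.

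The matroid axioms forbid us to declare two neighboring choices dependent. We therefore need a basis of a vector configuration that is also a stable set in a graph of small degree. A theorem of Aharoni and Berger [AB] supplies one. We prove the case we need by Haxell's alternating tree method [H].

These results concern only the algebraic models. They do not decide any of the open exchange conjectures for bases.

## 2. Some background on Whitney algebras and matroids

Our reference for matroids is [O]. We fix a linear order on $E$.

### 2.1. The two-column Whitney group

Let $\Lambda$ be the exterior algebra of $\mathbb Z^E$, and let $e_X\in\Lambda$ be the product of the elements of $X\subseteq E$ in increasing order. The graded tensor product $\Lambda\otimes\Lambda$ is the exterior algebra on the elements $e'=e\otimes1$ and $e''=1\otimes e$.

The two-column component $W^2(M)$ of the Whitney algebra is the quotient of $\Lambda\otimes\Lambda$ by the ideal generated by the bihomogeneous components of
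$$\prod_{e\in C}(e'+e''),\qquad C\text{ dependent}.$$
Let $\mathcal W(M)$ be the part of $W^2(M)$ in which each letter of $E$ occurs exactly once.

For $X\subseteq E$, let $[X]$ be the product, in the order of $E$, of the elements $e'$ for $e\in X$ and $e''$ for $e\notin X$. Thus $[X]=\pm\, e_X\otimes e_{E\setminus X}$. The sign incurred by reordering the letters does not depend on $X$. Hence $\mathcal W(M)$ is the abelian group with generators $[X]$ and relations
$$\sum_{J\subseteq C,\ |J|=j}[S\cup J]=0\qquad(C\text{ dependent},\ \ S\subseteq E\setminus C,\ \ 0\le j\le |C|).\tag{1}$$
The cases $j=|C|$ and $j=0$ say that $[X]=0$ whenever $X$ or $E\setminus X$ is dependent.

**Lemma 2.1.** *Let $K$ be a commutative ring, and let $v_e\in K^d$ $(e\in E)$ be vectors such that $v_C:=\bigwedge_{e\in C}v_e$ vanishes for every dependent set $C$. Then $e_X\otimes e_Y\mapsto v_X\otimes v_Y$ defines a homomorphism on $W^2(M)$.*

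*Proof.* The map $e\mapsto v_e$ commutes with the coproducts of the two exterior algebras. So $\prod_{e\in C}(e'+e'')$ goes to the coproduct of $v_C$, which is zero. The map preserves bidegrees, so each bihomogeneous component goes to zero. ∎

### 2.2. Specht modules and brackets

The group $\mathcal W(M)$ controls the other two models.

**Lemma 2.2.** *Let $M$ have rank $r$ and $2r$ elements.*

1. *If $\mathcal W(M)\otimes\mathbb Q=0$, then $S^{(2^r)}$ does not occur in $U(M)$.*
2. *If $|X|=r$ and $[X]=0$, then $p_Xp_{E\setminus X}=0$ in $R(M)$.*

*Proof.* For (1), a homomorphism $U(M)\to S^{(2^r)}$ is the same as a vector of $S^{(2^r)}$ killed by $a_C$ for every dependent $C$. After tensoring with the sign representation, it is a vector of $S^{(r,r)}$ killed by the symmetrizer of every dependent $C$.

Now $S^{(r,r)}$ embeds in the space of functions on $r$-subsets of $E$. Extend these functions by zero to all subsets. Such a function is killed by the symmetrizer of $C$ exactly when it satisfies the relations (1) for that $C$. So our vector gives a homomorphism $\mathcal W(M)\to\mathbb C$, and must be zero.

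For (2), let $v_e$ be the columns of a generic $r\times 2r$ matrix. Laplace expansion gives
$$P(z):=\det\begin{pmatrix}z_ev_e\\ v_e\end{pmatrix}_{e\in E}=\sum_{|X|=r}\varepsilon(X)\,p_Xp_{E\setminus X}\prod_{e\in X}z_e$$
for certain signs $\varepsilon(X)$. By row operations, $P$ is unchanged when the same variable $y$ is subtracted from every $z_e$.

Work in $R(M)$, let $C$ be dependent, and set $z_e=y$ for all $e\in C$. After subtracting $y$, only the terms with $X\cap C=\emptyset$ remain, and these have $p_{E\setminus X}=0$. So the specialized polynomial is zero. Its coefficient of $y^j\prod_{e\in S}z_e$ is the left side of (1), with $[X]$ replaced by $\varepsilon(X)p_Xp_{E\setminus X}$ if $|X|=r$ and by $0$ otherwise. This replacement is therefore a homomorphism $\mathcal W(M)\to R(M)$. ∎

### 2.3. Declaring flats to be hyperplanes

All our examples are built by the following standard operation. It is the elementary quotient of a truncation along a linear subclass.

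**Lemma 2.3.** *Let $N$ be a matroid of rank greater than $r$. Let $\mathcal F$ be a family of rank $r$ flats of $N$, any two of which intersect in rank at most $r-2$. Then there is a matroid $M(N,\mathcal F)$ whose independent sets are the independent sets of $N$ of size at most $r$ whose closure is not in $\mathcal F$.*

*Proof.* The only instance of the augmentation axiom not inherited from $N$ concerns two such sets $I$ and $B$ with $|I|=r-1$ and $|B|=r$. At most one member of $\mathcal F$ contains $I$. If there is none, augment $I$ from $B$ in $N$.

Suppose $I\subseteq F\in\mathcal F$. Since $B$ does not span $F$, there is some $e\in B\setminus F$. Then $I\cup\{e\}$ is independent in $N$. Its closure contains $I$ and differs from $F$, so it is not in $\mathcal F$. ∎

## 3. Individual tableaux

### 3.1. Short columns

**Proposition 3.1.** *Let $E=A\sqcup B$ with $A,B$ independent, $|B|\le|A|$ and $|B|\le3$. Then $[A]$ is nonzero in $\mathcal W(M)\otimes\mathbb Q$.*

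*Proof.* By augmentation, choose $A_0\subseteq A$ of size $|A|-|B|$ with $A_0\cup B$ independent. The contraction $M/A_0$ has at most six elements, and every matroid on at most six elements is representable over $\mathbb Q$ (see [O]).

Let $M'$ be the direct sum of $M/A_0$ and the free matroid on $A_0$. Then $M'$ is representable over $\mathbb Q$, both $A$ and $B$ are independent in $M'$, and every dependent set of $M$ is dependent in $M'$. Apply Lemma 2.1 to a representation of $M'$. ∎

### 3.2. Concurrent lines

Fix $s\ge3$, and let $u_0,\dots,u_{s+1}$ be a basis of $\mathbb Q^{s+2}$. Let $N_s$ be the matroid of the $2s+2$ vectors
$$t=u_0,\qquad a_i=u_i,\quad b_i=u_i+u_0\quad(1\le i\le s),\qquad f=u_{s+1}.$$
Write $L_i=\{a_i,b_i\}$. The circuits of $N_s$ are the sets $L_i\cup\{t\}$ and $L_i\cup L_k$ for $i\ne k$.

For $I\subseteq\{1,\dots,s\}$, put
$$F_I=\{f\}\cup\{b_i:i\in I\}\cup\{a_i:i\notin I\}.$$
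This is an independent flat of rank $s+1$.

Let $\mathcal C$ be a family of nonempty subsets of $\{1,\dots,s\}$, no two of which differ in exactly one element. Lemma 2.3, with $r=s+1$, gives a matroid
$$M_{\mathcal C}=M\bigl(N_s,\{F_I:I\in\mathcal C\}\bigr).$$
Both $A=F_\emptyset$ and its complement $B=\{t,b_1,\dots,b_s\}$ are bases of $M_{\mathcal C}$.

**Lemma 3.2.** *In $\mathcal W(M_{\mathcal C})$, the function $g(I)=(-1)^{|I|}[F_I]$ is affine:*
$$g(I)=g(\emptyset)+\sum_{i\in I}\bigl(g(\{i\})-g(\emptyset)\bigr).$$

*Proof.* It suffices to show that all second differences of $g$ vanish. Fix $i\ne k$. Fix also a set $Z$ consisting of $f$ and one element of each $L_l$ with $l\neq i,k$.

Let $\nu(p,q,\epsilon)$ be the sum of the $[X]$, where $X$ consists of $Z$ together with $p$ elements of $L_i$, $q$ elements of $L_k$ and $\epsilon$ elements of $\{t\}$. The second difference in question is $\pm\nu(1,1,0)$. Summing relations (1) gives
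$$\begin{aligned}\nu(1,1,0)+\nu(0,1,1)&=0 &&(C=L_i\cup\{t\},\ j=1),\\ \nu(0,1,1)+\nu(0,2,0)&=0&&(C=L_k\cup\{t\},\ j=2),\\ \nu(0,2,0)&=0&&(C=L_i\cup\{t\},\ j=0).\end{aligned}$$
Hence $\nu(1,1,0)=0$. ∎

**Proposition 3.3.**

1. *Let $m\ge2$ and $s=m+1$, and let $\mathcal C$ consist of the singletons and $\{1,\dots,s\}$. Then $[A]$ has order exactly $m$.*
2. *Let $s=4$ and $\mathcal C=\{\{1,2\},\{3,4\},\{1,2,3,4\}\}$. Then $[A]=0$.*

*Proof.* In both cases $g$ vanishes on $\mathcal C$. In case (2), Lemma 3.2 gives
$$g(\emptyset)=g(\{1,2\})+g(\{3,4\})-g(\{1,2,3,4\})=0.$$

In case (1), it gives $0=g(\{1,\dots,s\})=-m\,g(\emptyset)$, so the order of $[A]$ divides $m$. For the converse, work in the free $\mathbb Z/m$-module on $u_0,\dots,u_s$. Keep the formulas for $t,a_i,b_i$, and send $f$ to $u_0+\dots+u_s$.

The circuits of $N_s$, and all sets of size greater than $s+1$, have zero wedge product. The determinant of $F_I$ is $\pm(1-|I|)$, which vanishes for $I\in\mathcal C$. So Lemma 2.1 applies. Both $A$ and $B$ have determinant $\pm1$, so $[A]$ maps to a generator of $\mathbb Z/m$. ∎

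*Remark 3.4.* For $m=2$, the matroid in (1) is the binary matroid $S_8$. The matroid in (2) has ten elements. In both cases the argument reaches only the tableaux $[F_I]$, and says nothing about whether $S^{(2^r)}$ occurs in $U(M)$.

## 4. Stable bases

A set of vertices of a graph is **stable** if it contains no edge. The next lemma follows from the theorem of Aharoni and Berger [AB] on the intersection of a matroid and a simplicial complex. For partition matroids it is Haxell's theorem on independent transversals [H], and the proof below is an adaptation of her argument.

**Lemma 4.1.** *Let $\mathcal N$ be a matroid on $\Omega$ with rank function $\rho$. Let $G$ be a graph on $\Omega$ with all degrees at most $d$, where $d\ge1$. Suppose that*
$$|S|\ \ge\ 2d\,\bigl(\rho(\Omega)-\rho(\Omega\setminus S)\bigr)\qquad\text{for all }S\subseteq\Omega.\tag{2}$$
*Then some basis of $\mathcal N$ is stable in $G$.*

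*Proof.* Suppose not. We consider tuples $(I;x_1,\dots,x_k)$, where $k\ge0$, the $x_i$ lie in $\Omega$, and $I$ is a set of maximum size among those that are both independent and stable. Let $Y_i$ be the set of neighbors of $x_i$ in $I$, and put $Y_{<i}=Y_1\cup\dots\cup Y_{i-1}$. Call the tuple **admissible** if

- (a) each $x_i$ lies outside the closure of $I\setminus Y_{<i}$;
- (b) each $x_i$ has no neighbor in $\{x_1,\dots,x_{i-1}\}\cup Y_{<i}$;
- (c) $Y_i\neq\emptyset$ for $i<k$.

Tuples with $k=0$ are admissible. By (b) the sets $Y_i$ are disjoint, so by (c) there are finitely many admissible tuples. Choose one for which the sequence $(|Y_1|,\dots,|Y_k|,\infty)$ is lexicographically least. Put $Y=Y_1\cup\dots\cup Y_k$.

**Case 1: $k=0$ or $Y_k\ne\emptyset$.** Then $k\le |Y|$, so at most $2d|Y|$ vertices have a neighbor in $\{x_1,\dots,x_k\}\cup Y$. Let $S$ be the complement of the closure of $I\setminus Y$. Since $I$ is not a basis, (2) gives $|S|\ge2d(|Y|+1)$. So some $x_{k+1}\in S$ has no such neighbor. Appending it gives an admissible tuple with a smaller sequence, a contradiction.

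**Case 2: $k\ge1$ and $Y_k=\emptyset$.** Write $x=x_k$. By (a), $x\notin I\setminus Y$. Every element of $Y$ is adjacent to some $x_i$ with $i<k$, so (b) gives $x\notin Y$. Thus $I\cup\{x\}$ is a stable set larger than $I$, and it must contain a circuit $C$ through $x$.

By (a), $C$ meets $Y$. Let $i$ be least with $C\cap Y_i\neq\emptyset$, choose $y\in C\cap Y_i$, and put $I'=(I\setminus\{y\})\cup\{x\}$. This set is independent and stable, and $|I'|=|I|$.

Consider the tuple $(I';x_1,\dots,x_i)$. Since $x$ is adjacent to none of $x_1,\dots,x_i$, its neighbor sets are $Y_1,\dots,Y_{i-1}$ and $Y_i\setminus\{y\}$. So (b) and (c) hold. For $l\le i$ the circuit $C$ avoids $Y_{<l}$, so $I'\setminus Y_{<l}$ and $I\setminus Y_{<l}$ have the same closure. So (a) holds too. This admissible tuple has a smaller sequence, again a contradiction. ∎

## 5. Removing all two-column tableaux

Fix a field $K$ and an integer $n\ge20$. The condition on $n$ is used only through the inequality
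$$(3/2)^n\ \ge\ 2(3n^2+2n).\tag{3}$$
At $n=20$ the left side exceeds $3325$ and the right side is $2480$. From there on, the right side grows by a factor less than $3/2$ at each step.

### 5.1. Flats in a sum of triangles

Let $\Delta_1,\dots,\Delta_{2n}$ be disjoint three-element sets, with union $E$. Let $N$ be the direct sum of the rank two uniform matroids on the $\Delta_i$. It has $6n$ elements and rank $4n$, and we take $r=3n$.

For an $n$-subset $H\subseteq\{1,\dots,2n\}$, let $\Omega_H=\prod_{j\notin H}\Delta_j$. We also regard $p\in\Omega_H$ as the $n$-element set $\{p_j:j\notin H\}$. Let $\Omega$ be the disjoint union of the $\Omega_H$. To $p\in\Omega_H$ we attach the flat
$$F(p)=p\cup\bigcup_{i\in H}\Delta_i ,$$
which has rank $3n$ in $N$. Let $G$ be the graph on $\Omega$ in which $p$ and $p'$ are adjacent when $F(p)\cap F(p')$ has rank $3n-1$.

**Lemma 5.1.** *Every vertex of $G$ has degree $3n^2+2n$.*

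*Proof.* Let $p\in\Omega_H$ and $p'\in\Omega_{H'}$. A triangle indexed by $H\cap H'$ contributes $2$ to the rank of $F(p)\cap F(p')$. A triangle indexed by exactly one of $H,H'$ contributes $1$. These contributions add up to $|H|+|H'|=2n$. So the rank is
$$2n+\#\{j\notin H\cup H' : p_j=p'_j\}=2n+|p\cap p'|.$$
Thus the neighbors of $p$ are obtained by removing one of its $n$ points and adding a new point. The new point lies either in the same triangle ($2$ choices) or in a triangle indexed by $H$ ($3n$ choices). ∎

### 5.2. A configuration of tensors

Let $V_j$ be the quotient of $K^{\Delta_j}$ by the sum of its three basis vectors. It is two-dimensional, and the images of any two elements of $\Delta_j$ form a basis. Put
$$V_H=\bigotimes_{j\notin H}V_j,\qquad v(p)=\bigotimes_{j\notin H}p_j\in V_H\quad(p\in\Omega_H).$$
Let $\mathcal N$ be the matroid on $\Omega$ represented by the vectors $v(p)$ in $\bigoplus_HV_H$, and let $\rho$ be its rank function.

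**Lemma 5.2.** *For every $S\subseteq\Omega$, we have $|S|\ge(3/2)^n\bigl(\rho(\Omega)-\rho(\Omega\setminus S)\bigr)$.*

*Proof.* Choose two-element subsets $D_j\subset\Delta_j$, independently and uniformly at random. The set $D=\bigsqcup_H\prod_{j\notin H}D_j$ is always a basis of $\mathcal N$. Hence $|D\cap S|\ge\rho(\Omega)-\rho(\Omega\setminus S)$. Each element of $\Omega$ lies in $D$ with probability $(2/3)^n$. Take expectations. ∎

### 5.3. The construction

**Theorem 5.3.** *For every field $K$ and every $n\ge20$, there is a matroid $M_K$ of rank $3n$, whose ground set is the disjoint union of two bases, such that $\mathcal W(M_K)\otimes K=0$.*

*Proof.* By Lemmas 5.1 and 5.2 and inequality (3), Lemma 4.1 applies with $d=3n^2+2n$. Let $\mathcal P$ be a basis of $\mathcal N$ that is stable in $G$, and put $\mathcal P_H=\mathcal P\cap\Omega_H$. The vectors $v(p)$ with $p\in\mathcal P_H$ form a basis of $V_H$, so $|\mathcal P_H|=2^n$.

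The flats $F(p)$ with $p\in\mathcal P$ are distinct, and by stability any two meet in rank at most $3n-2$. So Lemma 2.3 gives a matroid
$$M_K=M\bigl(N,\{F(p):p\in\mathcal P\}\bigr).$$

We first find two complementary bases. Fix $H$, and let $H^c$ be its complement. Since $2^n<3^n$, we can choose $p\in\Omega_H\setminus\mathcal P_H$ and $q\in\Omega_{H^c}\setminus\mathcal P_{H^c}$. The sets
$$A=F(p)\setminus q,\qquad B=F(q)\setminus p\tag{4}$$
partition $E$. They have size $3n$, they are independent in $N$, and their closures in $N$ are $F(p)$ and $F(q)$. So they are bases of $M_K$.

Now let $c:\mathcal W(M_K)\to K$ be an additive map. We must show that $c([X])=0$ for every $X$. We may assume that $X$ and $E\setminus X$ are both independent in $M_K$. Then $|X|=3n$, and $X$ meets each triangle in one or two points. So it meets exactly $n$ triangles in two points. Let $H$ index these triangles, and write $X=Z\cup p^0$, with $Z\subset\bigcup_{i\in H}\Delta_i$ and $p^0\in\Omega_H$.

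Keep $Z$ fixed, and consider the function
$$\varphi:\Omega_H\to K,\qquad\varphi(p)=c([Z\cup p]).$$
Relation (1), applied to the one-element subsets of a triangle, says that $\varphi$ sums to zero whenever one coordinate of $p$ runs over its triangle and the others are fixed. Hence there is a linear form $\ell$ on $V_H$ with $\varphi(p)=\ell(v(p))$ for all $p\in\Omega_H$.

For $p\in\mathcal P_H$, the set $Z\cup p$ has closure $F(p)$ in $N$. So it is dependent in $M_K$, and $\varphi(p)=0$. Thus $\ell$ vanishes on a basis of $V_H$, and $c([X])=\ell(v(p^0))=0$. ∎

**Corollary 5.4.** *Statement $(\ast)$ fails for a matroid of rank $60$ on $120$ elements, with $\lambda=(2^{60})$.*

*Proof.* Take $K=\mathbb Q$ and $n=20$ in Theorem 5.3, and apply Lemma 2.2(1). ∎

**Corollary 5.5.** *There is a matroid $M$, whose ground set $E$ is the disjoint union of two bases, with $\mathcal W(M)=0$. In its bracket ring, $p_Xp_{E\setminus X}=0$ for all $X$ with $|X|=|E|/2$.*

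*Proof.* The group $\mathcal W(M_{\mathbb Q})$ is finitely generated and torsion, so it is finite. Let $M$ be the direct sum of $M_{\mathbb Q}$ and the matroids $M_{\mathbb F_\pi}$, for the primes $\pi$ dividing the order of this group. Its ground set is the disjoint union of two bases.

Let $\pi$ be any prime, and let $c:\mathcal W(M)\to\mathbb F_\pi$ be additive. Some summand $M'$ of $M$, say on $E'$, has $\mathcal W(M')\otimes\mathbb F_\pi=0$. For fixed $Z\subseteq E\setminus E'$, the function $X'\mapsto c([Z\cup X'])$ on subsets of $E'$ satisfies the relations (1) of $M'$, so it vanishes. Hence $c=0$.

A finitely generated abelian group with no nonzero map to any $\mathbb F_\pi$ is zero. The last statement is Lemma 2.2(2). ∎

*Remark 5.6.* The matroid $M_K$ is combinatorially very close to the truncation of $N$ to rank $3n$, which is representable over $\mathbb Q$. Every ordered pair of complementary bases of that truncation has the form (4), for arbitrary $H$, $p\in\Omega_H$ and $q\in\Omega_{H^c}$. A proportion $(1-(2/3)^n)^2$ of these pairs remain pairs of bases in $M_K$. For $n=20$ this is more than $99.9\%$.

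*Remark 5.7.* Let $r_0$ be the least $r$ for which $(\ast)$ fails for some matroid of rank $r$, with $\lambda=(2^r)$. Matroids on at most six elements are representable over $\mathbb Q$, so $4\le r_0\le 60$. We have not determined $r_0$.
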